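\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\CP{\mathbb CP^2}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cT{\mathcal T}\def\cU{\mathcal U}
\def\tC{\widetilde C}\def\hK{\widehat K}\def\hP{\widehat P}\def\hU{\widehat U}

\title{Cyclic covers and the number of cusps in the smooth category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider surfaces in $\CP$ which are smoothly embedded away from finitely many algebraic cusps and satisfy the degree--genus formula. No complex or symplectic structure is assumed. We prove that such a surface of degree $d$ and genus $g$ has $O(g+\log d)$ cusps. The Heegaard Floer condition of Borodzik and Livingston allows a sphere to have $d-1$ of them.

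In prime degree the bound improves to $O(g+\log\log d)$, and to $O(g+1)$ if every cusp has one Newton pair. If $d$ has a prime factor $q\geq 11$, then only $O(g+1)$ cusps have Milnor number less than $q$.

In place of the Bogomolov--Miyaoka--Yau inequality we use the signature of a cyclic branched cover, together with a minimal model program carried out on a plumbing built from homology classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In \cite{Tono} Tono proved that a complex cuspidal plane curve of genus $g$ has at most $(21g+17)/2$ cusps. For $g=0$ Koras and Palka \cite{KP} obtained the sharp bound four. These results, like the earlier work \cite{OZ}, rest on the logarithmic Bogomolov--Miyaoka--Yau inequality.

A second source of restrictions is low--dimensional topology. The theorem of Borodzik and Livingston \cite{BL} applies to any sphere which is smoothly embedded away from its cusps and satisfies the degree--genus formula. Bodn\'ar and N\'emethi \cite{BN} showed that this restriction sees only the multiset of all multiplicities of the cusps. They deduced that it cannot bound the number of cusps, and asked whether smooth realizability is itself governed by this multiset. For example, there are curves of degree $d$ with multiplicity sequences $[d-2],[2_k],[2_{d-2-k}]$ (see \cite{FZ}). Hence the collection formed by $[d-2]$ and $d-2$ ordinary cusps passes the test of \cite{BL}.

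Further smooth obstructions, coming from involutive Floer homology \cite{BH} and from branched covers \cite{GK}, exclude many individual configurations. In particular, they show that the multiset does not decide smooth realizability. As far as we know, they have not led to a general bound on the number of cusps. In this article we show that smooth topology does force the cusps to be few, whatever their types are.

\subsection{Notations and the main results.}
We borrow the word `adjunctive' from Golla and K\"utle \cite{GK}.

\begin{definition}
Let $C\subset\CP$ be the image of a closed connected oriented surface of genus $g$, of degree $d\geq3$. Assume that the map is a smooth embedding away from finitely many points $u\in C$. Assume also that near each $u$, in a smooth chart respecting all orientations, it is the normalization of a reduced plane curve germ $\{f_u=0\}$. We call $C$ \emph{adjunctive} if
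\[ g+\sum_u\delta_u=(d-1)(d-2)/2, \]
and \emph{cuspidal} if all the germs are irreducible.
\end{definition}

For a cusp $u$ with multiplicity sequence $[m_1,\dots,m_k]$, $m_k\geq2$, set
\[ a_u=m_1,\qquad M_u=m_k,\qquad S_u=m_1+\dots+m_k. \]
Let $E_u$ be the exceptional curve of the $k$--th blowup, and $N_u$ the vanishing order of $f_u$ along it. By Noether's formula $N_u=\sum c_im_i$, where the $c_i$ are the multiplicities of a curvette of $E_u$. The proximity inequalities give $c_i\leq m_i/M_u$. Hence
\begin{equation}\label{eq:N}
N_u\leq a_uS_u/M_u\qquad\mbox{and}\qquad N_u\leq 2\delta_u .
\end{equation}

We write $A\lesssim B$ if $A\leq cB$ for an absolute constant $c>0$. In the next three statements $C$ is an adjunctive cuspidal surface of degree $d$ and genus $g$ with $\nu$ cusps.

\begin{theorem}\label{thm:A}
$\nu\lesssim g+\log d$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $q\geq 11$ be a prime divisor of $d$. Then $\#\{u: q\nmid N_u\}\lesssim g+1$. In particular, the number of cusps with Milnor number less than $q$ is $\lesssim g+1$.
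\end{theorem}

Let $\omega(d)$ be the number of distinct prime factors of $d$, and ${\rm rad}(d)$ their product.

\begin{corollary}\label{cor:C}
(a) If $d$ is prime and every cusp has one Newton pair, then $\nu\lesssim g+1$.

(b) For every $d$ one has
\[ \nu\lesssim \Big(\omega(d)+\frac{d}{{\rm rad}(d)}\Big)(g+1)+\log\log d. \]
Thus $\nu\lesssim g+\log\log d$ if $d$ is prime, and $\nu\lesssim(g+1)\log\log d$ for a set of degrees of density one.
\end{corollary}

\begin{remark}
We do not obtain a bound independent of $d$ for arbitrary cusps, and we do not know whether one holds. The cusps with $d\mid N_u$ escape our main inequality, and they have to be counted by their sizes. All constants are effective, but we make no attempt to optimize them.
\end{remark}

\subsection{The method.}
Suppose for a moment that $C$ is algebraic, and consider the $q$--fold cyclic cover branched along it. Its signature and Euler characteristic bound $K^2$ of its minimal model from above. On the other hand, each cusp with $q\nmid N_u$ contributes a fixed multiple of $q$ to $K^2$. Such covers are a classical tool, both for algebraic curves and for smooth surfaces (cf. \cite{Rok,GK}).

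If $C$ is only smooth, there is no minimal model, because the spheres to be contracted meet $C$ in an uncontrolled way. We use only their homology classes, and contract them in an abstract plumbing. The price is that we must check separately that not too many curves are contracted. For prime $q$ this follows from linear algebra modulo $q$. In general there is an error term, which leads to the $\log d$ of Theorem \ref{thm:A}.

Section \ref{s:sig} contains the signature estimate, and Section \ref{s:adj} the lattice theory. The main inequality is proved in Section \ref{s:main}, and the cusps are counted in Section \ref{s:count}.

\section{Signatures and suspension singularities}\label{s:sig}

\subsection{A signature inequality.}
We denote by $\sigma_J(\xi)$ and $\eta_J(\xi)$ the Levine--Tristram signature and nullity of a link $J$; see \cite{Con} for their standard properties. Algebraic knots have negative signature. For $\xi$ of prime power order the next lemma is classical, and only that case is needed for Theorem \ref{thm:B}. For other $\xi$ we adapt the argument of Fintushel--Stern, Mati\'c and Ruberman \cite{FS,Mat,Rub}.

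\begin{lemma}\label{lem:sig}
Let $J\subset\partial B^4$ be a knot which bounds a smooth connected oriented surface $\Sigma$ of genus $g$ and degree $d$ in $\Omega=\CP\setminus{\rm int}\,B^4$. Let $\xi=e^{2\pi ij/d}$, $0<j<d$, and assume that $\eta_J(\xi)=0$. Then
\[ -\sigma_J(\xi)\leq 2j(d-j)+2g. \]
\end{lemma}

\begin{proof}
Let $\widehat\Omega$ be the $d$--fold cyclic cover branched along $\Sigma$, and let $b_1,b_2^\pm$ be the Betti numbers of the $\xi$--eigenspace of its cohomology. This eigenspace vanishes for $\partial\widehat\Omega$. The Euler characteristic and the $G$--signature theorem \cite{Rok,Viro} give
\[ b_2^++b_2^--2b_1=2g+1,\qquad b_2^+-b_2^-=1-2j(d-j)-\sigma_J(\xi). \]
So the claim is that $b_2^-\geq b_1$. If $\xi$ has prime power order, then $b_1=0$ by Smith theory. In general, suppose that $k=b_1-b_2^->0$.

Reverse the orientation, and attach to $\widehat\Omega$ a cylindrical end with an invariant metric. Let $\theta$ be the product connection on the equivariant bundle $\C\oplus\C_\xi$. Consider the invariant connections which have the same determinant as $\theta$ and approach $\theta$ exponentially. Divide by the invariant gauge transformations of determinant one which tend to the identity. The limit of $\theta$ is nondegenerate, since $\eta_J(\xi)=0$. Hence the anti--self--duality equation is a Fredholm section over the resulting Hilbert manifold (\cite[Ch. 3--4]{Don}, applied to invariant sections). Its zeros are flat by the Chern--Weil formula, so they form a compact set.

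The constant transformation ${\rm diag}(i,-i)$ induces an involution, for which the section is equivariant. A fixed zero splits as $L\oplus(L^{-1}\otimes\C_\xi)$. The group acts trivially on the fibres of $L$ over the connected surface $\Sigma$. So $L$ descends to a flat bundle on the simply connected manifold $\Omega$, and $\theta$ is the only fixed zero.

At $\theta$ the diagonal part of the linearization is invertible, because $\Omega$ is now negative definite and simply connected. The off--diagonal part has real index $2k$. We perturb the section equivariantly: near $\theta$ by a linear map of finite rank, and elsewhere using that the action is free. The new zero set contains a closed manifold of dimension $2k>0$ with an involution having exactly one fixed point. This is impossible \cite{CF}.
\end{proof}

\subsection{Reformulation in terms of $K^2+s$.}
Let $C$ be adjunctive, with $r_u$ branches at $u$, and set
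\[ b=b_1(C)=2g+\sum_u(r_u-1). \]
Fix a divisor $q\geq2$ of $d$, and write $t=1-1/q$. Choose a good resolution of the suspension $z^q=f_u$. Let $K_u$ be its canonical cycle and $s_u$ the number of its exceptional curves. The sum $K_u^2+s_u$ does not depend on this choice. Let $\eta_u$ be the first Betti number of the link of the suspension, and $\eta=\sum_u\eta_u$.

\begin{proposition}\label{prop:K2s}
\[ q(td-3)^2+\sum_u(K_u^2+s_u)\lesssim q(b+1)+\eta. \]
\end{proposition}

\begin{proof}
Join the Milnor balls along arcs in $C$. The boundary of the resulting ball meets $C$ in the connected sum $J$ of the links $J_u$. Fuse the components of $J$ by $\sum(r_u-1)$ bands. Each band adds one to the genus of the outer surface, and changes the signature and the nullity by at most one.

If the nullity at $\xi$ is still positive, put a full twist in a band of a Seifert surface on which some null vector has a nonzero coordinate. This lowers the nullity by one, changes the signature by at most one, and is realized by a cobordism of genus one. Repeating this, we deduce from Lemma \ref{lem:sig} that for $\xi=e^{2\pi ij/q}$, $0<j<q$,
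\[ -\sigma_J(\xi)-2d^2j(q-j)/q^2\lesssim b+\eta_J(\xi). \]
Now sum over $j$. The sum of the $\eta_{J_u}(\xi)$ is $\eta_u$, and the sum of the $\sigma_{J_u}(\xi)$ is the signature $\sigma_u$ of the Milnor fibre of the suspension. Durfee's formula \cite{Dur} reads
\[ -3\sigma_u=2(q-1)\mu(f_u)+K_u^2+s_u+2\eta_u, \]
and $\sum\mu(f_u)=(d-1)(d-2)-b$. The statement now follows from the identity
\[ q(td-3)^2+d^2(q-1/q)-2(q-1)(d-1)(d-2)=5q+4. \qedhere\]
\end{proof}

\section{The adjoint class}\label{s:adj}

\subsection{Reduced classes.}
The material of this subsection is standard, cf. \cite{Nag,Har,LL}. Let $H,e_1,\dots,e_n$ be the usual homology basis of an $n$--fold blowup of $\CP$, $n\geq3$, and let $K=-3H+\sum e_i$. Consider the group generated by the permutations of the $e_i$ and the reflection in $H-e_1-e_2-e_3$. It fixes $K$. The images $H',A_1,\dots,A_n$ of the usual basis are the \emph{standard bases}, and their members $A_k$ are the \emph{exceptional classes}. These are the classes of the $(-1)$--curves on the blowup $X^{\rm gen}$ at very general points. In particular, distinct exceptional classes intersect non--negatively.

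A class $d'H'-\sum m'_kA_k$ is \emph{reduced} if $m'_1\geq\dots\geq m'_n\geq0$ and $d'\geq m'_1+m'_2+m'_3$. Equivalently, it is a non--negative combination of
\[ G_0=H',\quad G_1=H'-A_1,\quad G_2=2H'-A_1-A_2,\quad G_k=3H'-\sum_{l\leq k}A_l\ \ (k\geq3). \]
We call a class \emph{admissible} if it is non--negative on all exceptional classes, and \emph{nef} if in addition its square is non--negative. Since $H'$ is a sum of three exceptional classes, nef classes lie in the closed positive cone. So they intersect each other non--negatively.

\begin{lemma}\label{lem:red}
(a) An integral class is admissible if and only if it is reduced in some standard basis.

(b) If $x$ is reduced and $K\cdot x\leq0$, then $x\cdot G_k\geq0$ for all $k$. Hence a reduced class with $x^2\geq K\cdot x$ is nef.

(c) If $y$ is integral, $y\cdot H\geq0$ and $y^2\geq K\cdot y$, then $y$ is the sum of an integral nef class and exceptional classes. Hence $x\cdot y\geq0$ for every nef $x$.
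\end{lemma}

\begin{proof}
(a) The classes $G_0,G_1,G_2$ move on $X^{\rm gen}$, and $G_k=-K+\sum_{l>k}A_l$ for $k\geq3$. So they are admissible. Conversely, choose a standard basis minimizing $d'$, and order the $m'_k$.

(b) For $k\geq3$ we have $x\cdot G_k\geq x\cdot G_n=-K\cdot x$, and the cases $k\leq2$ are clear.

(c) By Riemann--Roch $y$ is effective on $X^{\rm gen}$. If $y\cdot A=-k<0$ for an exceptional class $A$, then $y-kA$ is effective and satisfies the same hypotheses. After finitely many such steps we reach an admissible class, which is nef by (a) and (b).
\end{proof}

\subsection{The Zariski decomposition of the adjoint class.}
Let $x$ be an integral admissible class with $x^2<0$ and $x^2+K\cdot x=2g-2$, where $g\geq3$. Let $\cA_j$ be the set of exceptional classes $A$ with $x\cdot A=j$, and define
\[ P=K+x-\sum_{A\in\cA_0}A . \]
Let $\cA$ be the set of exceptional classes orthogonal to $P$.

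\begin{proposition}\label{prop:P}
(a) The set $\cA_0$ is a subset of $\cA$, and its members are pairwise orthogonal. The class $P$ is nef, and $P^2-K\cdot P=2g-2$. Every exceptional class $e\notin\cA_0$ satisfies
\begin{equation}\label{eq:e}
x\cdot e=P\cdot e+1+\sum_{A\in\cA_0}A\cdot e .
\end{equation}

(b) If $P^2=0$, then in some standard basis $P=(g-1)F$ and $x=P+G_r$, where $F=G_1$ and $r\geq3$. So $x\cdot F=2$, and $\cA$ consists of the pairs $A_k$, $F-A_k$ with $k\geq2$.

(c) If $P^2>0$, then $\cA=\cA_0\cup\cA_1$, and its members are pairwise orthogonal. The class $P'=3P+K-\sum_{A\in\cA}A$ is nef and orthogonal to $\cA$, and
\begin{equation}\label{eq:x}
x=4P-P'-\sum_{A\in\cA_1}A .
\end{equation}
In particular, $P\cdot e\geq x\cdot e/4$ for every exceptional class $e$ with $x\cdot e\geq2$.
\end{proposition}

\begin{proof}
Write $x$ in reduced form, and let $r$ be the number of nonzero $m'_k$. Since $x^2<0$, we have $r\geq10$. Then $\cA_0=\{A_k:k>r\}$, and $P=x-G_r$ is reduced. Moreover $P^2-K\cdot P=P\cdot x=2g-2$, so $P$ is nef. This proves (a).

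If $P^2=0$, then $K\cdot P<0$. Hence $P\cdot G_k>0$ for all $k\neq1$, and $P$ is a multiple of $G_1$. This gives (b).

If $P^2>0$, then $P^\perp$ is negative definite. So the members of $\cA$ are pairwise orthogonal, and \eqref{eq:e} shows that $\cA=\cA_0\cup\cA_1$. It remains to see that $P'$ is nef. Let $G_k$ be the last generator which occurs in $P$.

If $k\leq2$, then contracting $\cA$ on $X^{\rm gen}$ gives a del Pezzo surface on which $P$ is ample. There $K+3P$ is nef, and $P'$ is its pullback.

If $k\geq3$, then $\cA=\{A_l:l>k\}$, and $P'=3P-G_k$ is reduced. We have $P'^2-K\cdot P'=3P'\cdot P$, where $P'\cdot P=3P^2+K\cdot P$. This is clearly non--negative if $K\cdot P\geq0$. Otherwise it is non--negative by Lemma \ref{lem:red}(b). Hence $P'$ is nef.
\end{proof}

The next lemma will be used to rule out case (b).

\begin{lemma}\label{lem:three}
Let $x$ be integral and admissible, with $x^2+K\cdot x\geq4$ and $x\cdot e_k\geq3$. Then $x+e_k$ is admissible, and $(x+e_k)\cdot G_1\geq3$ in every standard basis.
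\end{lemma}

\begin{proof}
Admissibility is clear. Since $G_1-A_l$ is exceptional for $l\geq2$, we have $0\leq x\cdot A_l\leq x\cdot G_1$. So $x\cdot G_1\leq1$ would imply $x^2+K\cdot x\leq0$. Thus $x\cdot G_1\geq2$, which settles the case $G_1\cdot e_k>0$. If $G_1\cdot e_k=0$, then $G_1-e_k$ is exceptional, and $x\cdot G_1\geq x\cdot e_k\geq3$.
\end{proof}

\subsection{Prepared surfaces.}
Positivity of intersections is replaced by the following consequence of Seiberg--Witten theory.

\begin{lemma}\label{lem:SW}
Let $x=dH-\sum m_ie_i$, with $d>0$ and $m_i\geq0$, be represented by a smooth connected surface of genus $g\geq3$. If $x^2+K\cdot x=2g-2$, then $x$ is admissible.
\end{lemma}

\begin{proof}
Blowing up points of the surface, we may assume that $x^2<0$. Take a standard basis in which $d'>0$ and $m'_1\geq\dots\geq m'_n\geq0$. Then $d'\geq4$, because $g\geq3$. It is enough to prove that $x\cdot A\geq0$ for $A=H'-A_1-A_2$. Indeed, if $x$ is not reduced, the reflection in $H'-A_1-A_2-A_3$ then leads to a basis of the same kind with a smaller $d'$.

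Suppose that $x\cdot A<0$. The characteristic class $c=K-2A$ satisfies $c^2=K^2$ and $c\cdot x+x^2\geq2g$. Under these conditions, \cite[Theorem 1.3]{OS} states that $c$ and $c+2x$ have the same Seiberg--Witten invariant in every common chamber perpendicular to $x$.

Changes of standard basis are realized by diffeomorphisms \cite{Wall}. So there are metrics of positive scalar curvature with period point near $H'$, and both invariants vanish there. But $c\cdot H'=-5$ and $(c+2x)\cdot H'=2d'-5>0$, while $c$ and $c+2x$ agree on $x^\perp$. Hence exactly one of the two walls separates $H'$ from a chamber perpendicular to $x$. By the wall crossing formula (cf. \cite{KM}), exactly one of the two invariants is nonzero in that chamber. This is a contradiction.
\end{proof}

To reach genus at least three, we \emph{modify} some cusps. Let $u$ be a cusp, and let $k\in\{1,2\}$, $k<M_u$. Blow up until the last singular centre is reached, and let $f$ be the equation of the strict transform there. Replace $f$ by $f+\varepsilon\varphi$, where $\varphi$ is a generic form of degree $M_u-k$. Cut off the perturbation away from the centre, and blow down again.

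The new surface is adjunctive. At $u$ it has the same multiplicities, except that $M_u$ is replaced by $M_u-k$. The genus grows by $M_u-1$ if $k=1$, and by $2M_u-3$ if $k=2$. At most two exceptional curves pass through the centre, and each meets $\{f=0\}$ with multiplicity at most $M_u+1$. So the new germ has $\lesssim M_u$ branches, and $b$ grows by $\lesssim M_u$.

A \emph{prepared surface} is a surface of genus $g\geq3$ obtained from an adjunctive cuspidal one by such modifications. From now on the word `cusp' refers only to its unmodified points.

For a prepared surface $C$ we fix an embedded resolution $X$, as follows. At the cusps we take the minimal good resolution. At a modified point we blow up the old singular centres, and then every point where the strict transform meets the exceptional divisor. Finally, we blow up further smooth points of $C$, until the strict transform satisfies $\tC^2<-2d$. These last points contribute nothing to Proposition \ref{prop:K2s}.

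Let $E_h$ be the exceptional curves, $e_h$ their total transforms, and $N_h$ their multiplicities in the total transform of $C$. Then
\begin{equation}\label{eq:total}
\tC=dH-\sum m_he_h,\qquad \tC+\sum N_hE_h=dH .
\end{equation}
If $E_h$ meets $\tC$, then $E_h=e_h$ and $m_h=1$.

By Lemma \ref{lem:SW}, Proposition \ref{prop:P} applies to $x=\tC$. We set
\[ V=P^2,\qquad \kappa_h=P\cdot E_h. \]
By \eqref{eq:e}, the classes $e_h$ with $m_h=1$ are orthogonal to $P$ and to $\cA_0$. For a cusp $u$, the points proximate to $E_u$ have multiplicity one, so $\kappa_u=P\cdot e_u$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_u\geq M_u/4\ \ \mbox{if $V>0$};\qquad \kappa_u\geq g-1\ \ \mbox{if $V=0$ and $M_u\geq3$}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Vpos}
\mbox{a modification with $k=2$ and $M_u\geq4$ gives $g\geq3$ and $V>0$.}
\end{equation}
Indeed, in this case $\tC-e_u$ is represented by a strict transform of the modification with $k=1$. So Lemmas \ref{lem:SW} and \ref{lem:three} apply to it.

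\subsection{The classes to be contracted.}
Let $\cB$ be the set of those $A\in\cA$ with $A\cdot E_h\geq0$ for all $h$. They will play the role of irreducible $(-1)$--curves.

For a cusp or a modified point $u$ we put
\[ \tau_u=r_u+\#\{h: E_h^2\leq-3\}+\sum_h\max(v_h-2,0). \]
Here $h$ runs over the curves above $u$, and $v_h$ is the valency of $E_h$ in the total transform. At a cusp, $E_h^2\leq-3$ holds exactly when the multiplicity drops after the centre $h$, and two drops at least halve it. The number of Newton pairs is at most the number of drops. Hence
\begin{equation}\label{eq:tau}
\tau_u\lesssim1+\log(a_u/M_u)\ \ \mbox{at a cusp},\qquad \tau_u\lesssim r_u+\log d\ \ \mbox{at a modified point}.
\end{equation}

\begin{lemma}\label{lem:curves}
(a) $P\cdot E_h\geq0$ for all $h$. If $V>0$, then also $P'\cdot E_h\geq0$.

(b) If $\kappa_h>0$, then $A\cdot E_h\geq0$ for all $A\in\cA$. Every member of $\cA$ is a non--negative integral combination of the $E_h$ and the members of $\cB$.

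(c) Let $\cU$ be a set of cusps and modified points. At most $1+\sum_{u\in\cU}\tau_u$ members of $\cB\cap\cA_0$ are orthogonal to all the $E_h$ not lying above $\cU$.
\end{lemma}

\begin{proof}
(a) Both $P$ and $P'/4$ have the form $y=K+\beta\tC-\sum c_AA$ with $\beta>0$ and $0\leq c_A\leq1$. The sum is over pairwise orthogonal exceptional classes in $y^\perp$. Suppose that $y\cdot E_h<0$. Put $n_A=\max(A\cdot E_h,0)$ and $E=E_h+\sum n_AA$. Then
\[ K\cdot E\leq y\cdot E_h<0,\qquad E^2+K\cdot E=-2+\sum n_A(n_A-1)\geq-2. \]
Hence $E^2\geq K\cdot E$. Lemma \ref{lem:red}(c) gives $0\leq y\cdot E=y\cdot E_h$, a contradiction.

(b) Let $A\in\cA$ and $A\cdot E_h<0$. Lemma \ref{lem:red}(c) applies to $A-E_h$, so $P\cdot(A-E_h)\geq0$. By (a) we get $\kappa_h=0$, and all the summands of $A-E_h$ provided by that lemma lie in $P^\perp$. The nef summand is zero if $V>0$, and a multiple of $F$ if $V=0$. In both cases $A-E_h$ is a sum of members of $\cA$.

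Number the $e_i$ in the order of the blowups. For small $\varepsilon>0$ the class $w=H-\sum\varepsilon^ie_i$ is positive on all the $E_h$ and on the finite set $\cA$. The second statement follows by induction on $w\cdot A$.

(c) If $E_h^2\geq-2$ and $\tC\cdot E_h=0$, then $\kappa_h=0$. Otherwise (b) would give $\kappa_h\leq K\cdot E_h\leq0$. Take all such $E_h$ above $\cU$, together with the classes to be counted. They lie in $P^\perp\cap\tC^\perp$, which is negative definite. They intersect each other non--negatively, and $w$ is positive on them. Hence they are linearly independent. They also lie in the span of $H$ and the $E_h$ above $\cU$, and the bound follows.
\end{proof}

\subsection{The distribution of the multiplicities.}
For real $\mu\geq1$ let $\nu(\mu)$ be the number of cusps with $a_u\geq\mu$ and $M_u\leq\mu/30$.

\begin{lemma}\label{lem:scale}
A prepared surface has the following properties.

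(a) $\sum_uS_u\leq 6d+2V$.

(b) If $\mu$ is one of the $m_h$, then $\sum_{2\leq m_i\leq\mu/30}m_i\lesssim\mu+V$.

(c) $\nu(\mu)\lesssim1+V/\mu$ for every $\mu\geq1$.
\end{lemma}

\begin{proof}
(a) We have $9-3d+\sum(m_h-1)=K\cdot(K+\tC)\leq K\cdot P\leq V$.

(b) We may assume that $\mu=m_k\geq60$. Apply Proposition \ref{prop:P} to $\tC+e_k$, which has arithmetic genus $g+\mu-1$. The resulting nef class is
\[ P_*=P+e_k+\sum_{A\in\cA_0,\ A\cdot e_k>0}A. \]
So $K\cdot P_*\leq K\cdot P\leq V$ and $P_*^2\leq V+2\mu$. By Lemma \ref{lem:three} we have $P_*^2>0$. Put $p_i=P_*\cdot e_i$ and $I=\{i:2\leq m_i\leq\mu/30\}$. Then $\mu/5\leq p_k\leq\mu$, and $m_i/4\leq p_i\leq p_k/6$ for $i\in I$.

The class $y=P_*+p_ke_k+\sum_Ip_ie_i$ is nef and orthogonal to $e_k$, and $y-p_ke_k$ is admissible. We claim that
\begin{equation}\label{eq:y}
-K\cdot y\leq 3y^2/p_k .
\end{equation}
We may assume that $K\cdot y<0$. Write $y$ in reduced form in the lattice $e_k^\perp$. Since $G_1-e_k$ is exceptional, $y\cdot H'\geq y\cdot G_1\geq p_k$. Next, $y\cdot G_2\geq2\,y\cdot G_1$, and $y\cdot G_l\geq(9-l)\,y\cdot H'/3$ for $3\leq l\leq8$. For $l\geq9$ we have $y\cdot G_l\geq0$. Thus $y\cdot G_l\geq-p_kK\cdot G_l/3$ for all $l$, which proves \eqref{eq:y}.

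Expanding \eqref{eq:y} and using $p_i\leq p_k/6$, we obtain
\[ \tfrac12\sum_Ip_i\leq K\cdot P_*+2p_k+3P_*^2/p_k\lesssim\mu+V. \]

(c) Let $\mu'\geq\mu$ be the smallest $a_u$ among the cusps counted. In each of them take the last multiplicity $m>\mu'/30$. It is the sum of the multiplicities at the points proximate to its centre. These are at most $\mu'/30$, and at most one of them equals one, because $M_u\leq\mu'/30$. So each cusp contributes at least $\mu'/60$ to the sum in (b) for $\mu'$.
\end{proof}

\section{The main inequality}\label{s:main}

\subsection{}
Let $C$ be a prepared surface and $q\geq8$ a divisor of $d$. We call a cusp \emph{good} if $q\nmid N_u$, and we set
\[ \Gamma=V+\sum_{u\ {\rm good}}\max(\kappa_u,1). \]

\begin{theorem}\label{thm:main}
(a) If $q$ is prime, then $\Gamma\lesssim b$.

(b) Let $q=d$ and $T\geq1$. Let $\cT$ be a set of cusps above which $N_h\leq d/T$ for all $h$. Then
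\[ \Gamma\lesssim b+\frac1T\sum_{u\in\cT}\tau_u+\sum_{u\notin\cT}\tau_u, \]
where the last sum is over the other cusps and the modified points.
\end{theorem}

The proof occupies the rest of the section. We construct a class $\hP$, and estimate its square from below and from above.

\subsection{The plumbing and its cyclic cover.}
The $E_h$ and the members of $\cB$ intersect each other and $\tC$ non--negatively. Represent each of them by a smooth rational curve with the same self--intersection, and plumb holomorphic disc bundles over these curves according to the intersection numbers. We get an open complex surface $U$, whose canonical class agrees with $K$ on the compact curves. In it we represent $\tC$ by $\tC\cdot Z$ fibre discs over each compact curve $Z$. No embedding of $U$ in $X$ is claimed. By Lemma \ref{lem:curves}(b), we may regard each $A\in\cA$ as an effective divisor on $U$; we fix one such divisor.

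By \eqref{eq:total}, the divisor $D=\tC+\sum N_hE_h$ has degree divisible by $q$ on every compact curve. Since $H_1(U)$ is free, there is a character $H_1(U\setminus D)\to\Z_q$ which sends each meridian to its coefficient in $D$. Let $\pi:\hU\to U$ be the minimal resolution of the corresponding normal branched cover. The singularities of that cover lie over the nodes of $D$.

The curves of $\hU$ lying over $\bigcup E_h$ form resolution graphs of the suspensions $z^q=f_u$. Let $s=\sum s_u$ be their number. Write
\[ K_{\hU}=\pi^*(K_U+t\tC)+R, \]
where $R$ is a $\Q$--divisor supported on these curves.

To the compact divisors of $\hU$ we adjoin symbols $\pi^*y$, for $y\in H_2(X;\Q)$. We put $\pi^*y\cdot\pi^*y'=q\,y\cdot y'$ and $\pi^*y\cdot Z=y\cdot\pi_*Z$, and work modulo the radical of this form. For compact divisors on $U$ this agrees with the usual pullback. The class $\hK=\pi^*(K+t\tC)+R$ agrees with $K_{\hU}$ on the compact curves. It differs from $(td-3)\pi^*H$ by a cycle lying over $\bigcup E_h$, and this cycle must be $\sum K_u$. So Proposition \ref{prop:K2s} says that
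\begin{equation}\label{eq:upper}
\hK^2+s\lesssim qb+\eta .
\end{equation}

We call a divisor $\Delta=\sum c_hE_h$ \emph{small} if $0\leq c_h\leq1/2$, and if each of its components is disjoint from $\tC$ and has $q\nmid N_h$. Then
\begin{equation}\label{eq:R}
R\geq\pi^*\Delta\qquad\mbox{for every small $\Delta$}.
\end{equation}
Indeed, the coefficient of a curve in $R-\pi^*\Delta$ is $\epsilon a-1$. Here $\epsilon$ is its ramification index, and $a$ is the log discrepancy, for the pair $(U,t\tC+\Delta)$, of the divisor under it. For a component of $\Delta$ we have $\epsilon\geq2$ and $a\geq1/2$. In all other cases $a\geq1$, since the pair is canonical.

\begin{lemma}\label{lem:dec}
There is an equality of classes $K+t\tC+\Delta_0=Q+Y$ with the following properties.

(i) $Q-P/2$ is nef, non--negative on all the $E_h$, and orthogonal to $\cA$.

(ii) $Y$ is a non--negative combination of members of $\cA$, in which those of $\cA_0$ have coefficient at least $3/4$.

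(iii) If $V>0$, then $\Delta_0=0$. If $V=0$, then $0\leq\Delta_0\leq E_o/4$, where $E_o$ is an exceptional curve with $\kappa_o>0$ and $q\nmid N_o$.
\end{lemma}

\begin{proof}
If $V>0$, then \eqref{eq:x} gives
\[ K+t\tC=\Big(1-\frac4q\Big)P+\frac1qP'+\sum_{\cA_0}A+\frac1q\sum_{\cA_1}A, \]
and we use Lemma \ref{lem:curves}(a).

Let $V=0$. By \eqref{eq:total}, $2+\sum N_h\,F\cdot E_h$ is divisible by $q$. So there is a curve $E_o$ with $q\nmid N_o$ and $\lambda=F\cdot E_o>0$. From each pair $\{A_k,F-A_k\}$ choose a class $B_k$ as follows. If the pair contains a member of $\cA_0$, take that one. The other $r-1$ pairs lie in $\cA_1$, and there we require $B_k\cdot E_o\leq\lambda/2$. Put $\alpha_k=B_k\cdot E_o/\lambda$, which lies in $[0,1]$ by Lemma \ref{lem:curves}(b).

The class $\tC-2E_o/\lambda$ is orthogonal to $F$, hence
\[ \tC-2E_o/\lambda=\beta F-\sum_k(\tC\cdot B_k-2\alpha_k)B_k \]
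for some $\beta$. Intersect this with $\tC$. Since $\tC^2=4g+4-(r-1)$ and $\tC\cdot E_o=0$, we find that $\beta\leq2g+2$. Therefore
\[ K+t\tC+\frac{2E_o}{q\lambda}=\Big(g-1-\frac\beta q\Big)F+\sum_{B_k\in\cA_0}\Big(1-\frac{2\alpha_k}q\Big)B_k+\sum_{B_k\in\cA_1}\frac{1-2\alpha_k}qB_k . \]
As $g\geq3$ and $q\geq8$, the coefficient of $F$ is at least $(g-1)/2$.
\end{proof}

By this lemma and \eqref{eq:R}, $\hK$ is the sum of an effective compact divisor and a class which is non--negative on all compact curves. This property survives blowdowns. It implies that every compact curve on which the canonical class is negative is a $(-1)$--curve. Contract compact $(-1)$--curves as long as possible, say $\ell$ times. We obtain
\begin{equation}\label{eq:min}
\hK=\hP+\widehat N,\qquad \hP^2=\hK^2+\ell .
\end{equation}
Here $\widehat N$ is the sum of the total transforms of the contracted curves. The class $\hP$ is orthogonal to the contracted curves, and non--negative on all compact curves.

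Suppose that also $\hK=L+Z$, where $L$ is non--negative on all compact curves and $Z$ is compact and effective. The positive part $N_+$ of $\widehat N-Z$ is supported on contracted curves, and $N_+^2\geq(L-\hP)\cdot N_+\geq0$. Hence $N_+=0$. This means that
\begin{equation}\label{eq:max}
Z\geq\widehat N,\qquad\mbox{and so}\qquad \hP^2-L^2=(\hP+L)\cdot(Z-\widehat N)\geq0 .
\end{equation}
In particular $\widehat N$ is unique, so the set of contracted curves is $\Z_q$--invariant.

\subsection{The lower bound.}

\begin{proposition}\label{prop:lower}
$\Gamma\leq 48\hP^2/q+1$.
\end{proposition}

\begin{proof}
Let $\Delta\geq0$ be such that $\Delta_0+\Delta$ is small. We first show that
\begin{equation}\label{eq:box}
\hP^2\geq q\,(Q+Y_0)^2\qquad\mbox{whenever}\qquad 0\leq Y_0\leq Y+\Delta .
\end{equation}
We may take for $Y_0$ a real divisor maximizing the right hand side. Then $Q+Y_0$ is non--negative on the components of $Y_0$ by maximality, and trivially on the other compact curves. By \eqref{eq:R}, we can apply \eqref{eq:max} to $L=\pi^*(Q+Y_0)$.

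Let $\Xi$ be a sum of pairwise disjoint curves $E_h$ with $\kappa_h>0$ and $q\nmid N_h$. These curves are disjoint from $\tC$. Take $\Delta=\Xi/4$ and
\[ Y_\Xi=\frac14\Big(\Xi+\sum_{A\in\cA_0,\ A\cdot\Xi>0}A\Big). \]
By Lemma \ref{lem:curves}(b) and the adjunction formula,
\[ 16\,Y_\Xi^2\geq\Xi^2+\sum_{A\in\cA_0}A\cdot\Xi=-\sum(2+\kappa_h). \]
Also $Q^2\geq V/4$ and $2Q\cdot Y_\Xi\geq\sum\kappa_h/4$. Since $\kappa_h\geq1$, we obtain
\begin{equation}\label{eq:gain}
(Q+Y_\Xi)^2\geq\frac V4+\frac1{16}\sum\kappa_h .
\end{equation}
Applied to the curves $E_u$ of the good cusps with $\kappa_u>0$, this bounds $V$ and their share of $\Gamma$, taken together, by $16\hP^2/q$.

It remains to count the good cusps with $\kappa_u=0$. By \eqref{eq:kappa} they occur only if $V=0$, and they have $M_u=2$. Then $A_u=F-e_u$ belongs to $\cA_0$, and
\[ E_u+A_u=F-e'_u-e''_u, \]
where $e'_u,e''_u$ correspond to the two centres of multiplicity one above $u$. Omit the cusp, if any, above which $E_o$ lies, and let $k$ cusps remain. Their classes $E_u+A_u$ have square $-2$. They are orthogonal to each other, to $Q$ and to $\cA_0$, and each has product $\lambda\geq1$ with $E_o$. Take
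\[ \Delta=\tfrac14E_o+\tfrac18\sum E_u,\qquad Y_0=Y_{E_o}+\tfrac18\sum(E_u+A_u). \]
By \eqref{eq:gain} we have $(Q+Y_0)^2\geq k(\lambda/16-1/32)\geq k/32$. So $k\leq32\hP^2/q$ by \eqref{eq:box}.
\end{proof}

\subsection{The number of contracted curves.}
By \eqref{eq:upper}, \eqref{eq:min} and Proposition \ref{prop:lower},
\begin{equation}\label{eq:Gamma}
q\,\Gamma\lesssim qb+\eta+\max(\ell-s,0).
\end{equation}
Consider the $\Z_q$--orbits $O$ of compact curves of $\hU$. All orbit sums lie in the span of $\pi^*H$ and the orbit sums over $\bigcup E_h$. The contracted ones span a negative definite subspace. So there are at most as many contracted orbits as there are orbits over $\bigcup E_h$, and
\begin{equation}\label{eq:orbits}
\ell-s\leq\sum_{O\ {\rm contracted}}(|O|-1)-\sum_{O\ {\rm over}\ \bigcup E_h}(|O|-1).
\end{equation}
For the orbit which dominates a curve $Z\subset U$, the number $|O|$ is the greatest common divisor of $q$ and the coefficients in $D$ of $Z$ and of the curves meeting $Z$.

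\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Since $q$ is prime, $\eta_{J_u}(\xi)\leq r_u-1$ for all $\xi\neq1$ with $\xi^q=1$. So $\eta\leq qb$.

Let $B$ be the union of $\tC$ and the $E_h$ with $q\nmid N_h$. The orbits over the curves disjoint from $B$ are free, and all the other orbits have one element. Let $\rho$ be the number of free contracted orbits. Among the $n$ curves $E_h$, suppose that $n_0$ are disjoint from $B$, that $n_1$ meet $B$ without lying in it, and that $n_2$ lie in $B$. By \eqref{eq:Gamma} and \eqref{eq:orbits}, it is enough to show that $\rho\leq n_0+b+1$.

Take a contracted curve in a free orbit, and its total transform $\widehat A$. The supports of two total transforms are nested or disjoint, so $\widehat A$ is disjoint from its translates. Hence it contains no fixed point, and $\pi_*\widehat A$ is a class of square $-1$ orthogonal to all components of $B$. Different orbits give orthogonal classes. The orthogonal complement $\Lambda\subset H_2(X;\Z)$ of these $\rho$ classes is unimodular, of rank $n+1-\rho$.

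The curves $E_h\subset B$ span a subspace of dimension $n_2$ in $\Lambda/q\Lambda$. Let $c$ be the number of connected components of $B$ in $X$. For each component not containing $\tC$, the sum of the $N_hE_h$ over it lies in the radical of this subspace, by \eqref{eq:total}. These $c-1$ vectors are independent. Since $\Lambda/q\Lambda$ is nondegenerate, $n+1-\rho\geq n_2+c-1$. That is,
\[ \rho\leq n_0+n_1+2-c. \]
Again by \eqref{eq:total}, each of the $n_1$ curves meets $B$ in at least two points. The dual graph of the total transform of $C$ has first Betti number at most $b$. Collapse the components of $B$ in it, and delete the $n_0$ curves. We get a graph with $c+n_1$ vertices and at least $2n_1$ edges. So $n_1-c+1\leq b$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By A'Campo's formula for the characteristic polynomial of the monodromy,
\[ \eta_u\leq\sum_h\max(v_h-2,0)\gcd(N_h,d). \]
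This is at most $d\tau_u$, and at most $d\tau_u/T$ if $u\in\cT$.

By \eqref{eq:orbits}, $\ell-s$ is at most the sum of $|O|-1$ over the orbits above the members $A$ of $\cB$. If $A\cdot\tC>0$, then $|O|=1$. So only the classes $A\in\cB\cap\cA_0$ matter, and these meet only curves above cusps and modified points. If $A$ meets a curve above $\cT$, then $|O|\leq d/T$. Applying Lemma \ref{lem:curves}(c) twice, we get
\[ \ell-s\leq\frac dT\Big(1+\sum_u\tau_u\Big)+d\Big(1+\sum_{u\notin\cT}\tau_u\Big). \]
Now use \eqref{eq:Gamma}.
\end{proof}

\section{Counting the cusps}\label{s:count}

In this section $g$ and $\nu$ refer to the given cuspidal surface, while $b$, $V$ and $\Gamma$ refer to a prepared surface obtained from it.

\subsection{Proof of Theorem \ref{thm:B}.}\label{ss:B}
Consider any set of at least three cusps. Order it by increasing $M_u$, and let $M$ be the third value. If $M\leq3$, modify the first three cusps with $k=1$. If $M\geq4$, modify the third one with $k=2$. The result is a prepared surface with $b\lesssim g+M$. By \eqref{eq:kappa} and \eqref{eq:Vpos}, all later cusps of the set satisfy
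\[ M_u\geq M,\qquad\max(\kappa_u,1)\geq M/4. \]
Apply this to the set of cusps with $q\nmid N_u$, and let $\nu_q\geq3$ be its cardinality. Theorem \ref{thm:main}(a) gives $(\nu_q-3)M\lesssim g+M$. Hence $\nu_q\lesssim g+1$. The statement about Milnor numbers follows from \eqref{eq:N}. \qed

\subsection{Proof of Theorem \ref{thm:A}.}
Let $T_0\geq3$ be an absolute integer, to be chosen later. Until then, the implied constants do not depend on it. We may assume that $d\geq T_0^3$ and $\nu>T_0$. We take $q=d$, and prepare the surface in one of two ways.

\emph{Case 1: at least $T_0$ cusps have $M_u\leq T_0$.} Modify $T_0$ of them with $k=1$, and put $T=T_0$. The new genus is at least $T$.

\emph{Case 2: fewer than $T_0$ cusps have $M_u\leq T_0$.} Let $T$ be the smallest $M_u$ exceeding $T_0$, and modify one cusp with $M_u=T$, using $k=2$.

In both cases $T\leq d$ and $b\lesssim g+T+T_0^2$. By \eqref{eq:kappa} and \eqref{eq:Vpos}, every cusp with $M_u\geq T$ has $\kappa_u\geq T/4$.

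Call a cusp \emph{large} if $M_u\geq T$ or $a_u\geq30T$. Put $\mu_j=2^j\cdot30T$ for $j\geq0$. Since $\nu(\mu)=0$ for $\mu>d$, Lemma \ref{lem:scale}(c) gives
\[ \sum_j\nu(\mu_j)\lesssim\log d+V/T. \]
A large cusp is counted in this sum if $M_u<T$ or $a_u\geq60M_u$. Among the other large cusps, at most $4\Gamma/T$ are good. The rest satisfy $d\leq N_u\leq60S_u$ by \eqref{eq:N}, so by Lemma \ref{lem:scale}(a) their number is $\lesssim1+V/d$. Thus the number of large cusps is
\begin{equation}\label{eq:large}
\nu_1\lesssim\log d+\Gamma/T .
\end{equation}
By \eqref{eq:tau}, up to an absolute factor, $\tau_u$ is at most $\log T$ plus the number of indices $j$ for which $u$ is counted in $\nu(\mu_j)$. Hence
\[ \sum_{u\ {\rm large}}\tau_u\lesssim(\log d+\Gamma/T)\log T. \]

Each remaining cusp has $a_u<30T$ and $\tau_u\lesssim\log T$. Let $\cT$ consist of those above which all $N_h\leq d/T$. They are good, so $|\cT|\leq\Gamma$. Let $\nu_2$ be the number of the others. In Case 2 we have $\nu_2<T_0$. In Case 1 we use that the largest $N_h$ above a cusp is $\sum m_h^2\leq2a_uS_u$. So each of these cusps has $S_u\geq d/(60T^2)$, and Lemma \ref{lem:scale}(a) applies. As $d\geq T_0^3$, in both cases
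\[ \nu_2\lesssim T_0^2+\Gamma/T. \]
Finally, the sum of the $\tau_u$ over the modified points is $\lesssim b+T_0\log d$.

Substituting all this in Theorem \ref{thm:main}(b), we obtain
\[ \Gamma\lesssim g+T+T_0\log d+(\log d+T_0^2)\log T+\frac{\log T}T\,\Gamma . \]
Now fix $T_0$ so large that the last term can be absorbed in the left hand side for all $T\geq T_0$. Then
\[ \Gamma\lesssim g+T+\log T\,\log d. \]
In Case 1 the number $T$ is an absolute constant, and
\[ \nu\leq T_0+\nu_1+\nu_2+\Gamma\lesssim g+\log d. \]
In Case 2 we have $\nu\leq T_0+\nu_1$, and \eqref{eq:large} gives the same bound. \qed

\subsection{Proof of Corollary \ref{cor:C}.}
(a) We may assume that $d\geq11$. By Theorem \ref{thm:B} it is enough to count the cusps with $d\mid N_u$, and we may suppose that there are at least three. Prepare the surface with respect to this set, as in \ref{ss:B}. Then $V\lesssim g+d$ by Theorem \ref{thm:main}(a).

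Consider such a cusp, of type $x^a=y^c$ with $a<c$. Its exceptional curves correspond to weights $(i,j)$ with $i\leq c$ and $j\leq a$, and their multiplicities are $\min(ai,cj)$. Since $a<d$ and $d$ is prime, $d\mid N_u$ forces $c\geq d$. The sum of all the multiplicities of the cusp is $a+c-1$, and at most $a$ of them equal one. Hence $S_u\geq d-1$, and Lemma \ref{lem:scale}(a) finishes the proof.

(b) Put $\varrho=210\,d/{\rm rad}(d)$. If $d$ has no prime factor $q\geq11$, then $\varrho\geq d$ and Theorem \ref{thm:A} suffices. Otherwise, apply Theorem \ref{thm:B} to every such prime. Apart from $\lesssim\omega(d)(g+1)$ exceptions, the cusps have $N_u\geq d/\varrho$. By \eqref{eq:N} they satisfy
\begin{equation}\label{eq:heavy}
M_u\leq\varrho\,a_uS_u/d .
\end{equation}
If there are at least three of them, prepare the surface with respect to their set as in \ref{ss:B}, and discard the first three. Then $V\lesssim g+M$, and the others have $M_u\geq M$.

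Discard also the cusps with $S_u>d/(900\varrho)$. By Lemma \ref{lem:scale}(a) their number is $\lesssim\varrho(g+1)$. By \eqref{eq:heavy}, those which remain have $M_u\leq a_u/900$.

Let $\mu$ be the largest $a_u$ among them, and put
\[ \mu'=\min(\mu/30,\ \varrho\mu^2/d). \]
We count those with $a_u>\mu'$. The ones with $a_u>\mu/30$ are counted in $\nu(\mu/30)\lesssim1+V/\mu$. By Lemma \ref{lem:scale}(b), the number of those with $a_u\leq\mu/30$ and $S_u>\mu$ is also $\lesssim1+V/\mu$. The others have $M_u\leq\mu'/30$, by \eqref{eq:heavy} and $M_u\leq a_u/900$. So they are counted in $\nu(\mu')\lesssim1+V/\mu'$, and they exist only if $\mu'\geq M$.

Remove all these cusps and repeat. At each step $\mu$ and $\mu'$ are divided by at least $30$. Hence the terms containing $V$ add up to $\lesssim V/M\lesssim g+1$. The quantity $z=d/(\varrho\mu)$ lies between $1/\varrho$ and $d$, and each step replaces it by a number which is at least $\max(30z,z^2)$. So the number of steps is $\lesssim\log\varrho+\log\log d$. This proves the inequality.

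The statement for prime $d$ is a special case. The last statement follows because, on a set of density one, $\omega(d)\leq2\log\log d$ (Hardy--Ramanujan) and $d/{\rm rad}(d)\leq\log\log d$. \qed

\end{document}
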